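\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\E{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\e{\epsilon}
\def\la{\lambda}
\def\om{\omega}

\begin{document}
\title{Exponentially Tight Dual Capacity Bounds for Noisy Runlength Constrained Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thangaraj bounded the capacity of a binary-input memoryless channel
under a $(d,k)$ runlength constraint by means of Markov test
distributions that obey the Karush-Kuhn-Tucker (KKT) conditions, and
asked how far the bound lies from achievable rates. We answer this
question for every channel whose Bhattacharyya parameter $Z$ is below
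a threshold depending only on $(d,k)$. For all $\mu$, the best such
bound of memory $\mu$ and the best Markov input of order $\mu$ are both
within $Z^{\alpha\mu}$ of capacity, where $\alpha=\alpha(d,k)>0$. This
covers the binary erasure channel (BEC), the binary symmetric channel
(BSC) and the binary-input Gaussian channel at fixed low noise. It
reduces the computation of capacity to accuracy $\delta$ to a concave
program with polynomially many variables in $1/\delta$. For the
$(1,\infty)$-BEC, the estimate is optimal up to the value of $\alpha$.
For very noisy constrained BSCs, the KKT-constrained bound can stay
away from capacity at all memories, so a condition on the noise is
necessary.
\end{abstract}

\section{Introduction}
Storage systems often restrict the runs of zeros in their input, and
no formula is known for the capacity of even the BEC or the BSC under
such a constraint. The capacity is usually bracketed between two
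finite-memory quantities. Markov inputs give lower bounds, which
converge to capacity as the order grows \cite{CS}, although no finite
order is believed to suffice for the constrained BSC \cite{HMW}.
Markov test distributions in the dual bound \cite{CK} give upper
bounds, an approach due to Vontobel and Arnold \cite{VA}. Thangaraj
\cite{T} required the test distribution to give every cycle of the
state diagram the same normalized metric, which is the form the KKT
conditions take here. His main theorem says that this common value
bounds the capacity from above. His bounds are numerically close to
achievable rates, and he left the analysis of the gap as an open
problem.

In this work, we strengthen that theorem to a two-sided estimate. At
any fixed, sufficiently low noise level, KKT-constrained test
distributions exist at every memory, and the gap between their bound
and the rate of Markov inputs decays exponentially in the memory. The
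main step is an exact solution of the KKT conditions at all block
lengths. The linearized conditions have an inverse whose size is
exponential in the block length. We avoid this loss by measuring a
function of the input through its conditional expectation given the
output.

Huleihel \emph{et al.} \cite{HSPKS} extended the dual method to
graph-based test distributions and evaluated it for several channels.
Markov test distributions are a special case, so our estimate also
applies to the best bounds of that kind. The low-noise expansions of
Han and Marcus \cite{HM09} and of Li and Han \cite{LH} give the leading
terms of the capacity as the noise tends to zero, whereas our error
tends to zero at fixed noise. The closest exponential estimate is in
\cite{HM12}. There the order of the Markov input is fixed, and the
maximizers of finite-window approximations are shown to converge
exponentially to the best input of that order. The algorithm of
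\cite{WHAM} also works at a fixed order. Here the limit is the capacity
itself, and one noise threshold serves all orders. To our knowledge,
the best general rate previously available at fixed noise was the
$O(1/N)$ error of the $N$-letter capacity.

Section \ref{sec:not} fixes the notation and Section \ref{sec:res}
states the results. The proofs are in Section \ref{sec:proofs}, with
one estimate deferred to the appendix. Section \ref{sec:con} lists what
remains open.

\section{Notation and Definitions}
\label{sec:not}
We write $[a:b]=\{a,\ldots,b\}$, which is empty if $a>b$. The
restriction of a sequence $x$ to a set $A$ is $x_A$, and
$x^N=x_{[1:N]}$. Logarithms are natural.

\subsection{Runlength-constrained channels}
Fix $0\le d<k\le\infty$. A binary sequence is \emph{admissible} if
successive ones are separated by at least $d$ zeros and no run of zeros
is longer than $k$. Put $m=k$ if $k<\infty$, and $m=\max(d,1)$
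otherwise.

The channel is memoryless, with binary input and an arbitrary output
alphabet. Let $\nu$ be the average of its two output laws and let
$W(y|x)$ be their densities with respect to $\nu$. The Bhattacharyya
parameter is
\[
Z=\int\sqrt{W(y|0)W(y|1)}\,d\nu(y).
\]
For an input word $x$, the output law is $W_x$ and expectation under it
is $\E_x$. Let $C^N$ be the maximum of $I(X^N;Y^N)$ over admissible
inputs. The capacity is $C=\lim_N C^N/N$. The dual bound \cite{CK}
states that $C^N\le\max_xD(W_x\|Q)$ for every law $Q$ of $Y^N$, the
maximum being over admissible $x$.

\subsection{State diagram and metric}
We follow \cite{T}. For $\mu\ge m$, the vertices of the strongly
connected graph $G^\mu_{d,k}$ are the admissible words of length $\mu$.
Each admissible word $x^{\mu+1}$ is an edge from $x_{[1:\mu]}$ to
$x_{[2:\mu+1]}$. A Markov test distribution of memory $\mu$ is a
transition density $q(y_{\mu+1}|y^\mu)$. It gives the edge
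$x=x^{\mu+1}$ the metric
\[
T_q(x)=\E_x\log\frac{W(Y_{\mu+1}|x_{\mu+1})}{q(Y_{\mu+1}|Y^\mu)}.
\]
The \emph{mean} of a cycle is the average metric of its edges. We call
$q$ \emph{KKT-constrained} if all cycles have the same mean $t(q)$.

\subsection{Finite-memory bounds}
Let $U_\mu$ be the infimum of $t(q)$ over KKT-constrained $q$ of memory
$\mu$. Let $\tilde U_\mu$ be the infimum, over all $q$ of memory $\mu$,
of the largest cycle mean. Let $R_\mu$ be the supremum of the
information rates of admissible stationary Markov inputs of order
$\mu$. The dual bound and the decomposition of walks into cycles
\cite{VA,T} give
\[
R_\mu\le C\le\tilde U_\mu\le U_\mu .
\]
The inequality $C\le U_\mu$ is the main theorem of \cite{T}.

A law $P$ on edges is \emph{stationary} if its two vertex marginals
agree. For such a law put
$f_\mu(P)=I(X_{\mu+1};Y_{\mu+1}|Y^\mu)=\min_q\E_PT_q$. The minimum is
attained by the conditional output law, and $f_\mu$ is concave. A
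stationary law is a mixture of uniform laws on cycles, so
\begin{equation}
f_\mu(P)\le\tilde U_\mu.\label{eq:f}
\end{equation}
For a stationary input process $P$, the sequence $f_\mu(P)$ decreases
to the information rate.

\section{Tightness of the upper bounds}
\label{sec:res}
We state the general result first and then turn to the standard
channels.

\begin{theorem}[Exponential tightness]
\label{thm:main}
For every $(d,k)$ there are $Z_0>0$ and $\alpha>0$ such that, for every
binary-input memoryless channel with $0<Z\le Z_0$ and every $\mu\ge m$,
\[
C-Z^{\alpha\mu}\le R_\mu\le C\le U_\mu\le C+Z^{\alpha\mu}.
\]
Moreover, $C$ is achieved by a stationary Gibbs measure with
exponentially decaying interactions, under which every admissible word
has positive probability.
\end{theorem}

\begin{cor}
\label{cor:main}
Under the same hypotheses,
$C\le\max_Pf_\mu(P)\le C+Z^{\alpha\mu}$, where $P$ ranges over
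stationary laws on edges. Hence $C$ is determined to within $\delta$ by
maximizing a concave function of $O(\delta^{-\kappa})$ variables under
linear constraints, where $\kappa=\log2/(\alpha\log(1/Z))$.
\end{cor}

For comparison, the estimate $C^N/N-C=O(1/N)$ guarantees accuracy
$\delta$ only with $2^{O(1/\delta)}$ variables.

\subsection{Binary erasure channel}
For the BEC$(\e)$ we have $Z=\e$. Here the bound converges at every
noise level, and the form of the error in Theorem \ref{thm:main} cannot
be improved.

\begin{theorem}
\label{thm:bec}
(1) For every $(d,k)$ there is $K$ such that the $(d,k)$-constrained
BEC$(\e)$ satisfies $U_\mu=\tilde U_\mu\le C+K/\mu$ for all $0<\e<1$
and $\mu\ge m$.

(2) There is $\e_0>0$ such that the $(1,\infty)$-constrained BEC$(\e)$
satisfies
\[
\e^{2\mu}\le U_\mu-C\le\e^{\alpha\mu}
\qquad\text{for all }0<\e\le\e_0,\ \mu\ge1.
\]
\end{theorem}

\subsection{Binary symmetric channel}
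For the BSC$(p)$ we have $Z=2\sqrt{p(1-p)}$, so Theorem \ref{thm:main}
applies for small $p$. Its conclusion fails near $p=1/2$.

\begin{theorem}
\label{thm:bsc}
For every $d\ge2$ there is $p_0<1/2$ such that the
$(d,\infty)$-constrained BSC$(p)$ satisfies
\[
U_\mu\ge C+\frac{(1-2p)^2}{20}\qquad\text{for all }p_0<p<1/2,\ \mu\ge d.
\]
\end{theorem}

\subsection{Binary-input Gaussian channel}
For inputs $\pm1$ and noise variance $\sigma^2$ we have
$Z=e^{-1/(2\sigma^2)}$. Above a fixed signal-to-noise ratio, Theorem
\ref{thm:main} therefore gives
$U_\mu-R_\mu\le2e^{-\alpha\mu/(2\sigma^2)}$ for all $\mu\ge m$.

\section{Proofs}
\label{sec:proofs}
We first solve the KKT conditions on finite blocks. The solution
defines a capacity-achieving input. Truncating its memory, and that of
its output, yields the Markov input and the test distribution.

\subsection{Conventions}
A \emph{walk} is a bi-infinite walk $s=(s_i)$ in $G^m_{d,k}$, so that
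$s_i=x_{[i-m+1:i]}$ for an admissible $x$. We call the indices $i$
\emph{sites}, and write $W(y|s_i)=W(y|x_i)$ and $\E_s=\E_x$. The graph
has a loop if $k=\infty$, and closed walks of lengths $d+1$ and $d+2$
otherwise. Hence, for some $g$, any vertex can be reached from any
vertex in exactly $g$ steps.

The letter $K$ denotes constants that depend only on $(d,k)$ and may
change from line to line. Put
\[
\la=Z^{1/(8m)},\qquad w_r=\frac{\la^r}{(r+1)^2}\quad(r\ge0).
\]
We take $\la$ small in terms of the constants $K$, which determines
$Z_0$. We often use
\begin{equation}
w_{r+1}\le\la w_r,\qquad w_{r-a}\le(a+1)^2\la^{-a}w_r,\qquad
\sum_{t=0}^rw_tw_{r-t}\le Kw_r.\label{eq:w}
\end{equation}

Let $A$ be a finite interval, possibly empty, and let $\om$ be a walk.
Let $\Omega(A,\om)$ be the set of walks equal to $\om$ outside $A$. A
bounded function $V$ of the walk is \emph{tame} if changing $r$ sites
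changes $V$ by at most $r$. Under the law $\bP(A,V,\om)$, the walk
$S\in\Omega(A,\om)$ has probability proportional to $e^{V(S)}$, and $Y$
is its channel output. Define
\[
L_A(V)(s,Y)=\log\sum_{s'\in\Omega(A,s)}e^{V(s')}\prod_{i\in A}W(Y_i|s'_i).
\]
After normalization, the terms of this sum form the \emph{posterior}
$\pi$ on $A$ for $V$. It depends on $Y_A$ and on $s$ outside $A$. We
write $\pi h$ for the mean of $h$ under $\pi$, so that
$L_A(V+\Psi)=L_A(V)+\log\pi e^\Psi$.

\begin{lemma}
\label{lem:exc}
Let $V$ be tame, let $s$ be sent, and draw $S'$ from the posterior
$\pi$ on $A$. Call a maximal interval on which $S'$ and $s$ differ an
\emph{excursion}. For each nonempty interval $B$ there is
$\zeta_B\ge0$, depending only on $Y_B$ and on $s$ at $B$ and its two
neighbours, such that
\[
\pi(B\text{ is an excursion})\le\zeta_B,\qquad
\E_s\zeta_B\le(K\la^8)^{|B|}.
\]
Moreover, $\E_s|\log\pi(S'_i=s_i)|^4\le K$ for every $i\in A$.
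\end{lemma}
\begin{proof}
For a walk $s'$ that differs from $s$ exactly on $B$, put
$z(s')=e^{|B|}\prod_{i\in B}W(Y_i|s'_i)/W(Y_i|s_i)$. Let
$\zeta_B=\sum_{s'}z(s')^{1/2}$, a sum of at most $K^{|B|}$ terms. The
bits of $s$ and $s'$ differ at the first site of $B$ and at least once
in any $m$ consecutive sites of $B$. They therefore differ in at least
$|B|/m$ places, and $\E_s\zeta_B\le K^{|B|}Z^{|B|/m}$.

Replacing $s'_B$ by $s_B$ shows that the probability that $B$ is an
excursion with values $s'_B$ is at most $z(s')\pi(S'_B=s_B)$. It is
also at most $1$, hence at most $z(s')^{1/2}$. The same comparison
gives $1/\pi(S'_i=s_i)\le1+(\sum_{B\ni i}\zeta_B)^2$. The last claim
follows because $\log^4(1+z^2)\le Kz$ for $z\ge0$.
\end{proof}

\subsection{The output norm}
For a bounded function $\varphi$ of the walk, define
\[
\|\varphi\|_{A,V}=\sup_\om\bigl\|\E[\varphi(S)\,|\,Y]\bigr\|_{L^2(\bP(A,V,\om))}.
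\]
For empty $A$ this is $\|\varphi\|_\infty$. The next lemma says that
revealing the input at an end of $A$ costs only a constant factor,
however long $A$ is.

\begin{lemma}
\label{lem:rev}
There is $K_1=K_1(d,k)$ such that, for tame $V$ and intervals
$B\subseteq A$,
\[
\|\varphi\|_{A,V}\le\|\varphi\|_{B,V}\le K_1^{|A\setminus B|}\|\varphi\|_{A,V}.
\]
\end{lemma}
\begin{proof}
The first inequality is Jensen's. For the second it suffices, by
symmetry, to remove the last site of $A=[1:n]$. Work under
$\bP(A,V,\om)$. Put $M_t=\E[\varphi\,|\,Y,S_{>t}]$ and $a_t=\|M_t\|_2$.
Then $M_t=\varphi$ for $t\le0$, and $M_t$ depends on $Y$ only through
$Y_{[1:t]}$. We show by induction on $j\le n$ that $a_{j-1}\le2a_j$.

Let $\psi=M_{j-1}-M_j$, and let $S'$ be a conditionally independent
copy of $S$ given $(Y,S_{>j})$. Then
\[
\|\psi\|_2^2=\E\bigl[\varphi(S)(\psi(S,Y)-\psi(S',Y))\bigr].
\]
The difference vanishes unless $[j-r+1:j]$ is an excursion for some
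$r\ge1$. For each $r$, this event and the difference are determined by
$(Y,S',S_{\ge j-r})$, so on that event we may replace $\varphi(S)$ by
$M_{j-r-1}$. Given $S$, this variable is independent of
$\zeta_{[j-r+1:j]}$. By Cauchy--Schwarz, Lemma \ref{lem:exc} and the
induction hypothesis,
\[
\|\psi\|_2\le2\sum_{r\ge1}(K\la^4)^ra_{j-r-1}
\le2a_{j-1}\sum_{r\ge1}(2K\la^4)^r\le a_{j-1}/2.
\]
Thus $a_j\ge a_{j-1}/2$.

Any walk in $\Omega(A,\om)$ can be made to pass through $\om_n$ at site
$n$ by changing at most the last $g$ sites of $A$. So
$\Pr(S_n=\om_n)\ge1/K$. Conditioning on this event gives the law
$\bP([1:n-1],V,\om)$, under which the norm of $M_{n-1}$ is therefore at
most $Ka_n$.
\end{proof}

Say that $h$ has \emph{depth} $r$ in $A$ if, among the sites of $A$, it
depends only on the first $r$ and the last $r$. Define
\[
|h|_A=\inf\Bigl\{\sum_{r\ge0}K_1^{2r}\|h_r\|_\infty:\
h=\sum_rh_r,\ h_r\text{ of depth }r\Bigr\}.
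\]
This norm is submultiplicative and dominates $\|h\|_\infty$.

\begin{lemma}
\label{lem:mult}
For tame $V$ we have $\|h\varphi\|_{A,V}\le|h|_A\|\varphi\|_{A,V}$. If
$V'-V$ differs from $\Psi$ by a function of depth $0$ and
$|\Psi|_A\le1$, then $\|\varphi\|_{A,V'}\le e^3\|\varphi\|_{A,V}$.
\end{lemma}
\begin{proof}
Let $B$ be $A$ with $r$ sites removed from each end. By Lemma
\ref{lem:rev},
\[
\|h_r\varphi\|_{A,V}\le\|h_r\varphi\|_{B,V}\le\|h_r\|_\infty\|\varphi\|_{B,V}
\le K_1^{2r}\|h_r\|_\infty\|\varphi\|_{A,V}.
\]
Sum over $r$. For the second claim, the posterior mean of $\varphi$ for
$V'$ is $\pi(e^\Psi\varphi)/\pi e^\Psi$. Here $|e^\Psi|_A\le e$ and
$\pi e^\Psi\ge1/e$, and the two laws of $Y$ are within a factor $e^2$.
\end{proof}

\subsection{Solving the KKT conditions}
An \emph{interaction} is a translation-invariant family of functions
$\Phi_{[a:b]}$ of $s_{[a-1:b+1]}$, indexed by the nonempty finite
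intervals. Given one, write
\[
V_A=\sum_{B\subseteq A}\Phi_B,\qquad V_A^-=\sum_{B\subsetneq A}\Phi_B,\qquad
\|\cdot\|_A=\|\cdot\|_{A,V_A^-}.
\]

\begin{prop}
\label{prop:kkt}
There is an interaction such that, for every interval $A$ and every
walk $s$,
\begin{equation}
\E_s\Bigl[L_A(V_A)-\sum_{i\in A}\log W(Y_i|s_i)\Bigr]=0,\label{eq:kkt}
\end{equation}
and such that $\|\Phi_A\|_A\le w_{|A|}$ and
$\|\Phi_A\|_\infty\le(K_1\la)^{|A|}$.
\end{prop}

Equation \eqref{eq:kkt} says that the input law $\bP(A,V_A,\om)$
satisfies the KKT conditions with equality on all of $\Omega(A,\om)$.
We prove the proposition by induction on $n=|A|$. Assume that $\Phi_B$
has been constructed for $|B|<n$.

\subsubsection{Consequences of the induction hypothesis}
Every finite sum $V$ of distinct $\Phi_B$ is tame, since
$\sum_r2(r+2)(K_1\la)^r\le1$. Let $|A|\le n$ and suppose that $V$
contains all $\Phi_B$ with $B\subsetneq A$. Apart from terms of depth
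$0$, the difference $V-V_A^-$ has at most $2r+1$ terms with $|B|=r$,
each of depth $r$ in $A$. Lemmas \ref{lem:rev} and \ref{lem:mult} give
\begin{equation}
K^{-1}\|\varphi\|_A\le\|\varphi\|_{A,V}\le K\|\varphi\|_A,\qquad
\|\varphi\|_B\le K^{|A\setminus B|}\|\varphi\|_A\quad(B\subseteq A).
\label{eq:equiv}
\end{equation}
Also, $V_A^-$ depends only on $A$ and its two neighbours. Substituting
fixed values for other sites in the argument of $\varphi$ therefore
does not increase $\|\varphi\|_A$.

\subsubsection{The residual}
From now on let $A=[1:n]$, $V=V_A^-$ and $V'=V_{[2:n]}$, so that
$V-V'=\sum_{b<n}\Phi_{[1:b]}$. Let $\pi_t$ be the posterior on $[1:t]$
for $V$, and let $\pi'_t$ be the posterior on $[2:t]$ for $V'$. Let
$p_t$ and $p'_t$ be their marginals at site $t$. In particular, $\pi_0$
and $\pi'_1$ are point masses. Put
\[
F_0=V-V'+\log W(Y_1|s_1),\qquad F_t=L_{[1:t]}(V)-L_{[2:t]}(V')\quad(t\ge1),
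\]
\[
\delta_t=F_t-F_{t-1}=\log\frac{p'_t(s_t)}{p_t(s_t)}.
\]
For a function $u$ of $(S,Y)$, let $[u]_t$ be the supremum over $\om$
of its $L^2$ norm under $\bP([2:t],V',\om)$. Conditioning shows that
$[u]_t$ is nonincreasing in $t$. Let $\cB_t$ be the set of functions
\[
h=\sum_{r=0}^th_r,\qquad h_r\text{ a function of }s_{\ge t-r},\qquad
\|h_r\|_{[t-r+1:t]}\le w_r.
\]
The following estimate is proved in the appendix. It says that the
influence of the left end decays at the same rate as the interaction.

\begin{lemma}
\label{lem:key}
For $1\le t\le n$ we have $[\delta_t]_t\le K\la w_t$. If $0<\beta\le1$
and $\Psi\in\beta\cB_t$, then
$[\log\pi_te^\Psi-\log\pi'_te^\Psi]_t\le K\beta\la w_t$.
\end{lemma}

Let $\Psi=-\sum_{a=2}^n\Phi_{[a:n]}$, so that $V+\Psi=V_{[1:n-1]}$ and
$V'+\Psi=V_{[2:n-1]}$. Apply \eqref{eq:kkt} to $[2:n]$, $[1:n-1]$ and
$[2:n-1]$. This gives
\[
\E_s\Bigl[L_A(V)-\sum_{i\in A}\log W(Y_i|s_i)\Bigr]=\E_s\rho,\qquad
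\rho=\delta_n-\log\pi_{n-1}e^\Psi+\log\pi'_{n-1}e^\Psi .
\]
For $n=1$ the identity holds directly with $\rho=\delta_1$. By
\eqref{eq:equiv},
$\|\Phi_{[n-r:n]}\|_{[n-r:n-1]}\le Kw_{r+1}\le K\la w_r$, so
$\Psi\in K\la\cB_{n-1}$. Lemma \ref{lem:key} yields
\begin{equation}
[\rho]_n\le K\la w_n+K\la^2w_{n-1}\le K\la w_n.\label{eq:rho}
\end{equation}

\subsubsection{The correction}
Fix the boundary vertices $\om_0,\om_{n+1}$ and work under
$\bP(A,V,\om)$. For a function $v$ on the finite set $\Omega(A,\om)$,
put $(\Gamma v)(s)=\E_s\pi_nv$ and
$\|v\|^2=\E[v\,\Gamma v]=\|\E[v|Y]\|_2^2$. If $v$ is extended by zero to
other boundary vertices, then $\|v\|=\|v\|_A$. So
$\|v\|_\infty\le K_1^n\|v\|$ by Lemma \ref{lem:rev}. The self-adjoint
operator $\Gamma$ is therefore positive definite, and
\[
\|\Gamma^{-1}u\|=\sup_{\|v\|\le1}\E[uv].
\]
With $r(s)=\E_s\rho$, equation \eqref{eq:kkt} for $V_A=V+\Phi$ reads
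\[
\Phi=-\Gamma^{-1}\bigl(r+\mathcal N(\Phi)\bigr),\qquad
\mathcal N(\Phi)(s)=\E_s[\log\pi_ne^\Phi-\pi_n\Phi].
\]
The variable $\rho$ is a function of $(Y,S_1,S_n)$. Given $S_1$, the
present law is within a factor $K$ of $\bP([2:n],V',S)$. Thus
\eqref{eq:rho} and Lemma \ref{lem:rev} give
\[
\E[rv]=\E[\rho v]\le\|\rho\|_2\,\bigl\|\E[v|Y,S_1,S_n]\bigr\|_2\le K\la w_n\|v\|.
\]
Hoeffding's lemma gives $|\mathcal N(\Phi)|\le\|\Phi\|_\infty^2$. Hence,
for $\|\Phi\|\le w_n$,
\[
\|\Gamma^{-1}(r+\mathcal N(\Phi))\|\le K\la w_n+K_1^{3n}w_n^2\le w_n .
\]
Brouwer's theorem provides a solution in this ball. Do this for every
pair of boundary vertices, and translate the result to the other
intervals of length $n$. No constant depended on $n$, so Proposition
\ref{prop:kkt} is proved.\hfill$\square$

\subsection{The capacity-achieving input}
Let $P_\ell$ be the law on $s_{[-\ell-1:\ell+1]}$ proportional to
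$\exp V_{[-\ell:\ell]}$. An exponentially decaying interaction on a
mixing shift of finite type has a unique Gibbs measure
\cite[Ch.~5]{Ru}. So $P_\ell$ converges to a stationary law $P$. Let $Q$
be the output law of $P$, and $Q_N$ its marginal on $Y^N$. With
$\Xi_N=\sum_{s_{[0:N+1]}}\exp V_{[1:N]}(s)$, we have
\begin{equation}
K^{-1}\le\Xi_N\,e^{-V_{[1:N]}(s)}P(s_{[0:N+1]})\le K.\label{eq:gibbs}
\end{equation}
Indeed, under $P_\ell$ the terms $\Phi_B$ with $0\in B$ or $N+1\in B$
total at most $1$. By rerouting $g$ sites, the sums over the two outer
parts depend on $s_0$ and $s_{N+1}$ by at most a factor $K$. In
particular, every admissible word of length $N$ has probability at
least $K^{-N}$.

By \eqref{eq:gibbs}, the joint density of $(S_0,S_{N+1},Y^N)$ is within
a factor $K$ of $\exp(L_{[1:N]}(V_{[1:N]}))/\Xi_N$. So \eqref{eq:kkt}
gives
\[
\bigl|D(W_{x^N}\|Q_N)-\log\Xi_N-\E_s\log P(s_0,s_{N+1}|Y^N)\bigr|\le K.
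\]
The last expectation is nonpositive, and its average under $P$ is
$-H(S_0,S_{N+1}|Y^N)\ge-K$. With the dual bound, we obtain
\begin{equation}
C^N\le\max_xD(W_x\|Q_N)\le I_P(X^N;Y^N)+K\le C^N+K.\label{eq:opt}
\end{equation}
Thus $P$ achieves capacity. Next we show that $P$ and $Q$ are nearly
Markov.

\begin{lemma}
\label{lem:forget}
Let $\iota_j=\log\bigl(Q(Y_j|Y_{[0:j-1]})/Q(Y_j|Y_{[1:j-1]})\bigr)$, and
define $\iota^X_j$ in the same way from $P$ and $X$. There is
$\theta=K\la^{1/(16(m+1))}$ such that $\E_s|\iota_j|\le\theta^j$ and
$|\iota_j^X(s)|\le\theta^j$ for all $j>m$ and all walks $s$.
\end{lemma}
\begin{proof}
We combine a random-cluster representation \cite{ES} with the swapping
argument of van den Berg \cite{vdB}. Work under $P_\ell$ with $\ell>j$.
Given $S$, mark each $B\subseteq[-\ell:\ell]$ independently with
probability $1-e^{-\Phi_B(S)-\|\Phi_B\|_\infty}\le2(K_1\la)^{|B|}$. The
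joint weight of the walk and its marks is proportional to the product
of $e^{\Phi_B(S)+\|\Phi_B\|_\infty}-1$ over the marked $B$.

Take two marked walks $S,S'$, conditionally independent given
$Y_{[1:j-1]}$. Call $i\in[m:j-1]$ a \emph{cut} if $S_i=S'_i$ and no
marked interval of either copy contains $i$. Exchanging the walks and
marks to the right of the first cut is an involution that preserves the
conditional weight. So, given $Y_{[1:j-1]}$, the total variation
distance between the law of $(S_0,S_j)$ and the product of its
marginals is at most the conditional probability of no cut.

Put $a=j-m$. If there is no cut, one of two events occurs.

The first is that $S$ and $S'$ differ at $a/2$ or more sites of
$[m:j-1]$. Their bits $x,x'$ on $[1:j-1]$ then differ in at least
$a/(2m)$ places. Each such pair has probability
\[
\int\frac{P_\ell(x)W_x\,P_\ell(x')W_{x'}}{\sum_{x''}P_\ell(x'')W_{x''}}
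\le\int\sqrt{W_xW_{x'}}\le\la^{4a},
\]
and there are at most $4^j$ pairs.

The second is that the marked intervals meeting $[m:j-1]$ have total
length $\Lambda\ge a/2$. Taking the product over the intervals meeting
$[m:j-1]$, we have
$\E\la^{-\Lambda/2}\le\prod_B(1+2(K_1\sqrt\la)^{|B|})^2\le K^j$. So this
event has probability at most $K^j\la^{a/4}$.

On a fixed finite alphabet, the entropies of two laws differ by at most
a constant times the square root of their total variation distance.
Letting $\ell\to\infty$, we get
\[
I(Y_0;Y_j|Y_{[1:j-1]})\le I(S_0;S_j|Y_{[1:j-1]})\le K^j\la^{a/8}.
\]
The left side equals $\E\iota_j$, and Pinsker's inequality gives
$\E|\iota_j|\le\E\iota_j+\sqrt{2\E\iota_j}$. Since
$P(s_{[0:j]})\ge K^{-j}$, we conclude that
$\E_s|\iota_j|\le K^j\la^{a/16}$. Finally, $a\ge j/(m+1)$. The same
proof applies when $X$ is observed in place of $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}
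Let $q_0(y_{\mu+1}|y^\mu)=Q(y_{\mu+1}|y^\mu)$, with $q_0=1$ where
$Q(y^\mu)=0$. Put $\gamma=\sum_{j>\mu}\theta^j\le\theta^\mu$. By the
chain rule and Lemma \ref{lem:forget}, every admissible $x=x^N$
satisfies
\begin{equation}
\Bigl|D(W_x\|Q_N)-\sum_{t=\mu+1}^NT_{q_0}(x_{[t-\mu:t]})\Bigr|\le N\gamma+K\mu.
\label{eq:sum}
\end{equation}
By \eqref{eq:opt}, every cycle has mean at most $C+\gamma$, and
$\E_PT_{q_0}\ge C-\gamma$.

\subsubsection{The Markov input}
Let $P'$ be the stationary Markov chain of order $\mu$ that agrees with
$P$ on words of length $\mu+1$, and let $Q'$ be its output law. Data
processing and Lemma \ref{lem:forget} give
$D(Q'_N\|Q_N)\le D(P'_{X^N}\|P_{X^N})\le N\gamma$. By \eqref{eq:sum},
\[
I_{P'}(X^N;Y^N)=\E_{P'}D(W_{X^N}\|Q_N)-D(Q'_N\|Q_N)\ge N(C-3\gamma)-K\mu .
\]
Hence $R_\mu\ge C-3\gamma$.

\subsubsection{The KKT-constrained test distribution}
We adjust $q_0$ so that all cycle means become equal. Call an edge
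function a \emph{gradient} if it has the form
$u(x_{[2:\mu+1]})-u(x_{[1:\mu]})$. Gradients have mean zero on cycles
and under stationary laws. The edge weights $C+\gamma-T_{q_0}$ have no
negative cycle, so shortest-path distances give an edge function
$\chi\ge0$ with
\[
T_{q_0}+\chi=C+\gamma+\text{gradient}.
\]
Averaging gives $\E_P\chi\le2\gamma$. Every edge has probability at
least $K^{-\mu}$, so $\chi\le K^\mu\gamma$.

Let $q_1=(1-\eta)q_0+\eta$. By dominated convergence, we can choose
$\eta>0$ so small that $|T_{q_1}-T_{q_0}|\le\gamma$ on all edges. Put
$\chi_1=\chi+T_{q_0}-T_{q_1}$, extended by zero to inadmissible words.

The maximum-likelihood decision on one output has both error
probabilities at most $Z\le1/4$. Its $2\times2$ transition matrix
therefore has an inverse with entries at most $2$ in absolute value.
Applying this inverse in each coordinate gives a function
$\hat\chi(y^{\mu+1})$ with $\E_x\hat\chi=\chi_1(x)$ and
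$\|\hat\chi\|_\infty\le K^\mu\gamma$.

Consider the operator
\[
\psi\mapsto\int q_1(y_{\mu+1}|y^\mu)e^{-\hat\chi(y^{\mu+1})}
\psi(y_{[2:\mu+1]})\,d\nu(y_{\mu+1}).
\]
The kernel of its $\mu$th power lies between two positive constants. By
Birkhoff's theorem \cite{Bi}, such a kernel has an eigenfunction $\psi$
lying between positive constants, unique up to scaling. By uniqueness,
$\psi$ is an eigenfunction of the operator itself. Its eigenvalue
satisfies $0<\varrho\le e^{\|\hat\chi\|_\infty}$. Then
\[
q(y_{\mu+1}|y^\mu)=q_1(y_{\mu+1}|y^\mu)\,e^{-\hat\chi(y^{\mu+1})}\,
\frac{\psi(y_{[2:\mu+1]})}{\varrho\,\psi(y^\mu)}
\]
is a Markov test distribution, and
$T_q=C+\gamma+\log\varrho+\text{gradient}$. So $q$ is KKT-constrained
and $t(q)\le C+(K\theta)^\mu$.

For small $Z$, both $3\gamma$ and $(K\theta)^\mu$ are at most
$Z^{\alpha\mu}$ with $\alpha=1/(129m(m+1))$. This proves Theorem
\ref{thm:main}. The capacity-achieving input has $f_\mu(P)\ge C$, and
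there are at most $2^{\mu+1}$ edges, so Corollary \ref{cor:main}
follows from \eqref{eq:f}.\hfill$\square$

\subsection{Binary erasure channel: proof of Theorem \ref{thm:bec}}
\subsubsection{Part (1)}
As in \cite[Lemma 2.1]{LH},
\[
f_\mu=\sum_{J\subseteq[1:\mu]}(1-\e)^{|J|+1}\e^{\mu-|J|}H(X_{\mu+1}|X_J).
\]
Let $P^*$ maximize $f_\mu$. Suppose some edge has probability zero. By
strong connectivity, some such edge leaves a vertex of positive
probability. Mix in a stationary law of full support with weight $a$.
The contribution of that vertex to $H(X_{\mu+1}|X^\mu)$ grows by order
$a\log(1/a)$. All other contributions are concave and nonnegative, so
they lose at most $O(a)$. This contradicts optimality, so $P^*$ has
full support.

Let $q$ be the conditional output law of $P^*$. The derivative of
$f_\mu$ at $P^*$ towards the uniform law on a cycle is the mean of
$T_q$ on that cycle minus $f_\mu(P^*)$. It vanishes at an interior
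maximum. Thus $q$ is KKT-constrained with $t(q)=f_\mu(P^*)$, and
\eqref{eq:f} gives $U_\mu=\tilde U_\mu=f_\mu(P^*)$.

By stationarity and the chain rule, $f_\mu(P^*)\le C^{\mu+1}/(\mu+1)$.
Joining independent optimal blocks by connecting words of fixed length
shows that $C^N\le NC+K$. The claim follows.

\subsubsection{Part (2)}
Only the lower bound remains. For the capacity-achieving input $P$,
inequality \eqref{eq:f} gives
\[
U_\mu-C\ge f_\mu(P)-f_{\mu+1}(P)=I(Y_0;Y_{\mu+1}|Y_{[1:\mu]}).
\]
Keep only the event that $Y_{[1:\mu]}$ is entirely erased. Pinsker's
inequality then yields
\begin{equation}
U_\mu-C\ge2\e^\mu(1-\e)^2\,\mathrm{Cov}(X_0,X_{\mu+1})^2.\label{eq:cov}
\end{equation}

For a function $\varphi$ of the past $x=x_{\le0}$, let
$\mathrm{var}_r\varphi$ be the supremum of its change between pasts
that share their last $r$ bits. Put
$a(\varphi)=\varphi(\cdots001)-\varphi(\cdots000)$ and
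$\cL\varphi(x)=\sum_bP(b|x)\varphi(xb)$. Lemma \ref{lem:forget} with
$m=1$ and \eqref{eq:gibbs} give
$\mathrm{var}_rP(b|\cdot)\le K\theta^{r+1}$ for $r\ge1$, and
$P(1|\cdots00)\ge1/K$.

Suppose that $\mathrm{var}_r\varphi\le\theta^r|a(\varphi)|$ for all
$r\ge1$. Then $\varphi$ oscillates by at most $3|a(\varphi)|$, so
$\mathrm{var}_r\cL\varphi\le K\theta^{r+1}|a(\varphi)|$. Also
\[
a(\cL\varphi)=\varphi(\cdots0010)-\varphi(\cdots0000)-P(1|\cdots00)\,a(\varphi),
\]
so $|a(\cL\varphi)|\ge|a(\varphi)|/K$ for small $\theta$. Hence
$\cL\varphi$ satisfies the same hypothesis.

Start from $\varphi(x)=x_0$. Then $\E[X_j|X_{\le0}]=\cL^j\varphi$ is
within $\theta|a_j|$ of $a_jX_0$ plus a constant, where
$a_j=a(\cL^j\varphi)$ and $|a_j|\ge K^{-j}$. Since
$\mathrm{Var}\,X_0\ge1/K$, we get $|\mathrm{Cov}(X_0,X_j)|\ge K^{-j}$.
By \eqref{eq:cov}, $U_\mu-C\ge(\e/K)^\mu\ge\e^{2\mu}$ for small
$\e$.\hfill$\square$

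\subsection{Binary symmetric channel: proof of Theorem \ref{thm:bsc}}
The KKT constraint consists of equalities, so it can be averaged
against a signed input measure. We use Shearer's measure \cite{Sh}
outside its range of positivity. Call a set of integers \emph{sparse}
if any two of its elements differ by more than $d$. Define a signed
measure $\tilde P$ on $\{0,1\}^n$ by its moments:
\[
\sum_x\tilde P(x)\prod_{i\in J}x_i=
\begin{cases}2^{-|J|},&J\text{ sparse},\\0,&\text{otherwise}.\end{cases}
\]
These measures have total mass one, and they are consistent and shift
invariant. By inclusion-exclusion they vanish on inadmissible words.

Let $\tau=1-2p$ and $\tilde Q=\sum_x\tilde P(x)W_x$. Then
\[
\tilde Q(y^n)=\sum_{J\text{ sparse}}\ \prod_{i\in J}\frac{W(y_i|1)-W(y_i|0)}2
\prod_{i\notin J}W(y_i|0),
\]
where $W$ and $q$ now denote probabilities. Put
$r_n=\tilde Q(y^n)/\tilde Q(y^{n-1})$. Splitting the sum according to
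whether $n\in J$ gives
\[
r_n=\frac12+(-1)^{y_n}\frac\tau2\Bigl(1-\prod_{i=\max(1,n-d)}^{n-1}\frac{W(y_i|0)}{r_i}\Bigr).
\]
For small $\tau$, if $|r_i-\frac12|\le\tau$ for all $i<n$, then
$|r_n-\frac12|\le K\tau^2\le\tau$. By induction, $\tilde Q$ is a
probability law, and $H_{\tilde Q}(Y_{\mu+1}|Y^\mu)\ge\log2-K\tau^4$ for
every $\mu$.

Let $q$ be KKT-constrained with $t(q)<\infty$. Then $T_q-t(q)$ sums to
zero on every cycle of a strongly connected graph, so it is a gradient.
With $H_2$ the binary entropy function,
\[
t(q)=\sum_x\tilde P(x)T_q(x)=\E_{\tilde Q}[-\log q]-H_2(p)\ge\log2-H_2(p)-K\tau^4 .
\]
On the other hand, admissible sequences have asymptotic density of ones
at most $1/3$. The expected density of ones at the output is then at
most $\frac12-\frac\tau6$, so
\[
C\le H_2(\tfrac12-\tfrac\tau6)-H_2(p)\le\log2-H_2(p)-\tau^2/18 .
\]
Thus $t(q)-C\ge\tau^2/20$ for small $\tau$, whatever the
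memory.\hfill$\square$

\section{Concluding remarks}
\label{sec:con}
At low noise, the KKT-constrained dual bound and the rate of Markov
inputs both approach capacity exponentially fast in the memory. The
proof of Theorem \ref{thm:main} used only that the constraint is of
finite type and mixing, so it holds for every such binary constraint.
We have not optimized $\alpha$ or evaluated $Z_0$ numerically. Theorem
\ref{thm:bsc} shows that the KKT-constrained bound can cease to
converge to capacity as the noise grows. Where this happens, and
whether convergence for the BEC is exponential at every erasure
probability, remain open.

\section*{Appendix: Proof of Lemma \ref{lem:key}}
Put
\[
e_t=\sup_{h\in\cB_t}[\pi_th-\pi'_th]_t,\qquad M=1+\max_{1\le t\le n}e_t/w_t .
\]
The components of $h\in\cB_t$ satisfy $\|h_r\|_\infty\le(K_1\la)^r$, so
$M$ is finite. We show that $M\le1+K\la M$.

\subsection*{Step 1: Exponentials}
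Let $\Psi=\sum_r\Psi_r\in\beta\cB_t$ with $\beta\le1$. Then
\begin{equation}
e^\Psi-1=\sum_{r=0}^t\Psi_r\int_0^1e^{\Psi_0+\cdots+\Psi_{r-1}+z\Psi_r}\,dz.
\label{eq:exp}
\end{equation}
In $[t-r+1:t]$, the function $\Psi_a$ has depth $a+1$, and
$\|\Psi_a\|_\infty\le\beta(K_1\la)^a$. So the $r$th integral has
$|\cdot|_{[t-r+1:t]}\le K$. Lemma \ref{lem:mult} gives
$e^\Psi-1\in K\beta\cB_t$. Since $|\Psi|\le2\beta$,
\begin{equation}
[\log\pi_te^\Psi-\log\pi'_te^\Psi]_t\le K\beta e_t.\label{eq:A1}
\end{equation}

\subsection*{Step 2: Changing the walk on the right}
Let $0\le t\le n$ and $l\ge t+1$. Let $\om,\tilde\om$ be walks that
agree up to site $l$, and put $u_t=F_t(\tilde\om,Y)-F_t(\om,Y)$. We
claim that, under $\bP([2:t],V',\om)$,
\begin{equation}
|u_t|\le(K\la)^{l-t},\qquad\|u_t\|_2\le M(K\la)^{l-t}w_t.\label{eq:A2}
\end{equation}
For a walk $s$ with $s_{>t}=\om_{>t}$, let $\tilde s$ follow $s$ up to
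$l$ and $\tilde\om$ afterwards. For $0\le r\le t$ put
\[
\Psi_r(s)=\sum_{b\ge l}\bigl(\Phi_{[t-r+1:b]}(\tilde s)-\Phi_{[t-r+1:b]}(s)\bigr),
\]
summing over the terms present in $V$. Put $\Psi_r=0$ on other walks.
By \eqref{eq:equiv} and the remark after it,
\[
\|\Psi_r\|_{[t-r+1:t]}\le2\sum_{b\ge l}K^{b-t}w_{r+b-t}\le\beta w_r,
\qquad\beta=(K\la)^{l-t}.
\]
So $\Psi=\sum_r\Psi_r\in\beta\cB_t$. The remaining terms that change do
not depend on $s_{\le t}$ and occur in both $V$ and $V'$, so they
cancel. The terms absent from $V'$ are exactly those of $\Psi_t$. Hence
$u_0=\Psi_0(\om)$, and for $t\ge1$,
\[
u_t=\bigl(\log\pi_te^\Psi-\log\pi'_te^\Psi\bigr)
+\bigl(\log\pi'_te^\Psi-\log\pi'_te^{\Psi-\Psi_t}\bigr).
\]
This gives $|u_t|\le K\beta$. The first bracket has $L^2$ norm at most
$K\beta e_t$ by \eqref{eq:A1}. The second is at most
$K|\pi'_t(e^\Psi-e^{\Psi-\Psi_t})|$ in absolute value. The function
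$e^\Psi-e^{\Psi-\Psi_t}$ is the last term of \eqref{eq:exp}, so by
\eqref{eq:equiv} this bracket has $L^2$ norm at most $K\beta w_t$. This
proves \eqref{eq:A2}.

\subsection*{Step 3: The increment $\delta_j$}
We claim that, for $1\le j\le n$,
\begin{equation}
[\delta_j]_j\le K\la Mw_j.\label{eq:A3}
\end{equation}
Work under $\bP([2:j],V',\om)$, so that $S$ has law $\pi'_j$ given $Y$.
Draw $S'$ from $\pi_j$, independently of $S$ given $Y$. Let $i$ be the
last site of $[0:j]$ at which $S$ and $S'$ agree. By Lemma
\ref{lem:exc}, $\Pr(i=0)\le(K\la^8)^j$.

If $i\ge1$, let $\hat S$ follow $S$ up to $i$ and $S'$ afterwards, and
put $\xi=F_{i-1}(S,Y)-F_{i-1}(\hat S,Y)$. If $i=0$, put $\xi=0$. Then
$\xi=0$ when $i=j$, and $|\xi|\le K\la$ by \eqref{eq:A2}.

Given $(S,Y)$, the event $i=j-r$ has probability at most
$\zeta_{[j-r+1:j]}$. On it, $S'_{>i}$ takes at most $K^r$ values. Given
$S_{\ge j-r}$, each value makes $-\xi$ a difference as in Step 2, with
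$t=j-r-1$ and $l=j-r$. That difference is conditionally independent of
$\zeta_{[j-r+1:j]}$. By \eqref{eq:A2} and \eqref{eq:w},
\[
\|\xi\|_2\le\sum_{r=1}^{j-1}(K\la^4)^r\la Mw_{j-r-1}\le K\la Mw_j.
\]

Let $a,a'$ be possible values on $[i:j]$, where $i\ge1$ and $a_i=a'_i$.
Write $F_{i-1}(a)$ for the value of $F_{i-1}$ when these sites carry
$a$. Summing both posteriors over the sites before $i$ gives
\[
\pi'_j(a')\pi_j(a)=\pi'_j(a)\pi_j(a')\,e^{F_{i-1}(a)-F_{i-1}(a')},
\]
where the two products of probabilities vanish together. Exchanging the
two copies on $[i:j]$ therefore yields, for every vertex $v$,
\[
p_j(v)=\E\bigl[e^\xi\,1\{i\ge1,\,S_j=v\}\,\big|\,Y\bigr]+b(v),\qquad
b(v)=\Pr(i=0,\,S'_j=v\,|\,Y).
\]
Divide by $p'_j(v)$ and put $v=S_j$. We obtain
\[
|e^{-\delta_j}-1|\le2\,\E\bigl[|\xi|\,\big|\,Y,S_j\bigr]+\Upsilon,\qquad
\Upsilon=\Pr(i=0\,|\,Y,S_j)+\frac{b(S_j)}{p'_j(S_j)},
\]
and $\E\Upsilon\le2\Pr(i=0)$.

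On $\{\Upsilon\le1/4\}$ the right side is at most $1/2$, so $|\delta_j|$
is at most twice it. Also $\Upsilon^2\le\Upsilon$ there. The complement
has probability at most $8\Pr(i=0)$, and $\E\delta_j^4\le K$ by Lemma
\ref{lem:exc}. Applying Cauchy--Schwarz on the complement gives
$\|\delta_j\|_2\le4\|\xi\|_2+(K\la^2)^j$, and \eqref{eq:A3} follows.

\subsection*{Step 4: The difference of the marginals}
Let $\Delta_t=p_t-p'_t$ for $1\le t\le n$, and let $|\cdot|_1$ be the
$\ell^1$ norm over vertices. Since
$|\Delta_t|_1=2\sum_v(p'_t-p_t)_+(v)\le2\pi'_t|\delta_t|$, Step 3 gives
\begin{equation}
[\,|\Delta_t|_1\,]_t\le K\la Mw_t.\label{eq:A4}
\end{equation}
In the setting of Step 2, passing from $\om$ to $\tilde\om$ multiplies
$p_t(v)$ by $e^{a(v)}$ and $p'_t(v)$ by $e^{a'(v)}$, where
$|a|,|a'|\le(K\la)^{l-t}$. The resulting change of $\Delta_t$ is
\[
\tilde\Delta_t-\Delta_t=\Delta_t(e^a-1)+p'_t(e^a-e^{a'}).
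\]
Now $a'(S_t)-a(S_t)$ is the change of $\delta_t=F_t-F_{t-1}$. Apply
\eqref{eq:A2} at $t$ and, given $S_t$, at $t-1$. As
$\la w_{t-1}\le4w_t$, we get under $\bP([2:t],V',\om)$
\begin{equation}
\bigl\|\,|\tilde\Delta_t-\Delta_t|_1\bigr\|_2\le M(K\la)^{l-t}w_t.\label{eq:A5}
\end{equation}

\subsection*{Step 5: Closing the estimate}
Fix $j\le n$ and $h\in\cB_j$, and work under $\bP([2:j],V',\om)$. Given
$(Y,S_{>t})$, the vertex $S_t$ has law $p'_t$. Telescoping
$\pi_th-\pi_{t-1}h$ therefore gives
\begin{equation}
\pi_jh-\pi'_jh=\sum_{t=1}^j\E[\Theta_t|Y],\qquad
\Theta_t=\sum_v\Delta_t(v)\,(\pi_{t-1}h)\big|_{s_t=v}.\label{eq:tele}
\end{equation}
Vertices with $p_t(v)=0$ also have $p'_t(v)=0$ and are omitted. A
component $h_r$ with $r<j-t$ does not depend on $s_{\le t}$ and drops
out, because $\sum_v\Delta_t(v)=0$. Thus
\[
\Theta_t=\sum_{r=j-t}^j\sum_a\Delta_t(a_t)\,c_t(a)\,h_r(a,S_{>t}),\qquad
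c_t(a)=\frac{\pi_t(a)}{p_t(a_t)}\le1,
\]
where $a$ ranges over the at most $K^{r-(j-t)+1}$ values on $[j-r:t]$.

Condition in addition on $S_{\le t+1}$, which can only increase the
$L^2$ norm of $\E[\Theta_t|Y]$. Put $B=[t+2:j]$. Given
$(S_{\le t+1},Y_{\le t+1})$, the pair $(S_B,Y_B)$ is distributed as
under $\bP(B,V',S)$. We regard the three factors as functions on
$\Omega(B,S)$, extended by zero, and apply Lemma \ref{lem:mult}. By
\eqref{eq:equiv} and the remark after it,
\[
\|h_r(a,\cdot)\|_{B,V'}\le K^{r-(j-t)+1}w_r .
\]

It remains to bound the norms $|\cdot|_B$ of the other two factors. For
$t+1\le l\le j$, let $s^{(l)}$ follow $s$ up to $l$ and then continue
by a fixed rule depending on $s_l$. Let $s^{(j+1)}=s$. Any function $u$
can be written as
\[
u(s)=u(s^{(t+1)})+\sum_{l=t+1}^j\bigl(u(s^{(l+1)})-u(s^{(l)})\bigr).
\]
The first term has depth $0$ in $B$. The $l$th difference has depth
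$l-t$, takes at most $K^{l-t}$ values, and compares two walks that
agree up to $l$. For $u=c_t(a)$ it is at most $(K\la)^{l-t}$ in absolute
value, so $|c_t(a)|_B\le K$.

For $u=\Delta_t(v)$, the norm $|u|_B$ is a function of
$(S_{t+1},Y_{[1:t]})$. The terms of $V'$ that depend on both
$s_{\le t}$ and $s_{>t+1}$ total at most $1$. So, given $S_{t+1}$, the
law of $Y_{[1:t]}$ is within a factor $K$ of its law under each
$\bP([2:t],V',s^{(l)})$. Bound each supremum by the sum over the
possible values, and use \eqref{eq:A4} and \eqref{eq:A5}:
\[
\bigl\|\,|\Delta_t(v)|_B\bigr\|_2\le K\la Mw_t+\sum_{l>t}K^{l-t}M(K\la)^{l-t}w_t
\le K\la Mw_t .
\]
Combining the three bounds,
\[
\|\E[\Theta_t|Y]\|_2\le K\la Mw_t\sum_{r\ge j-t}K^{r-(j-t)}w_r\le K\la Mw_tw_{j-t}.
\]
By \eqref{eq:tele} and \eqref{eq:w}, $e_j\le K\la Mw_j$. Hence
$M\le1+K\la M$, so $M\le2$ and $e_j\le K\la w_j$. Lemma \ref{lem:key}
now follows from \eqref{eq:A1} and \eqref{eq:A3}.\hfill$\square$

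\end{document}
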